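\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\let\phi=\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\egaldef}{\stackrel{\textnormal{\tiny def}}{=}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\sbe}{\mathsf{s}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Reflected Brownian motion in an arbitrary wedge]{The stationary density of reflected Brownian motion in an arbitrary wedge}
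\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stationary distribution of obliquely reflected Brownian motion with drift in a planar wedge, convex or not, for all the parameters for which the process exists. This includes the range in which it is not a semimartingale. We prove a necessary and sufficient condition for a stationary distribution to exist, and we express its density as a single contour integral of double sine functions, with an explicit normalizing constant. In the non-convex case, this gives in closed form the Laplace transforms that Fayolle, Franceschi and Raschel characterized by a vector boundary value problem. The density is analytic in all the parameters, so it has no phase transition when the opening angle crosses $\pi$. We also obtain its exact behavior at the vertex and classify the algebraic and differential nature of the boundary Laplace transforms.
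\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivations}
Identify $\Rr^2$ with $\Cc$ and consider the wedge
\[
W\egaldef\{re^{it}: r\geq0,\ 0\leq t\leq\beta\},\qquad \beta\in(0,2\pi).
\]
We study Brownian motion in $W$ with identity covariance and drift $\mu$, reflected in the direction $R_1=e^{i\delta}$ on the side $t=0$ and in the direction $R_2=e^{i(\beta-\eps)}$ on the side $t=\beta$, where $\delta,\eps\in(0,\pi)$. Any non-degenerate covariance can be brought to this form by a linear map. Put
\[
\alpha\egaldef\frac{\delta+\eps-\pi}{\beta}.
\]
The process exists if and only if $\alpha<2$. This is due to Varadhan and Williams \cite{VW} when $\mu=0$, and to Lakner, Liu and Reed \cite{LLR} in general. The semimartingale range is $\alpha<1$, see \cite{Wi2}. For $\mu=0$ and $0\leq\alpha<2$, Williams \cite{Wi1} found the invariant measure, which is infinite and has density $r^{-\alpha}\sin(\delta-\alpha t)$.

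With a drift, the stationary density has been computed for special families of parameters \cite{Ha,HW,DiMo,BEFHR}. The general results concern its transforms, and they treat three geometries separately.
\begin{itemize}
\item For $\beta<\pi$ and $\alpha<1$, Franceschi and Raschel \cite{FR} express the Laplace transform by Cauchy integrals. Bousquet-M\'elou, Elvey Price, Franceschi, Hardouin and Raschel \cite{BEFHR} determine when it simplifies, assuming that $-\mu$ points into the wedge. Tail asymptotics are given in \cite{DaMi,FK}. See \cite{Fr} for a survey.
\item For $\beta>\pi$, Fayolle, Franceschi and Raschel \cite[Thm.~4.4]{FFR} show that the boundary Laplace transforms satisfy a two-dimensional vector boundary value problem, and they solve the symmetric case. They state the recurrence conditions with a heuristic justification, and ask whether a phase transition occurs at $\beta=\pi$. In \cite{FFR2} they use Fourier transforms to reach a scalar problem of the type met in the quadrant, which makes the transforms accessible by Cauchy integrals.
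\item For $\beta=\pi$, Flin \cite{Fl} obtains Cauchy integral formulas for the transforms and deduces the behavior of the density at the vertex and along the boundary.
\end{itemize}
For $1\leq\alpha<2$ and $\mu\neq0$, Kang and Ramanan \cite{KR} give an abstract characterization of stationary distributions, but we know of no formula.

\begin{quote}
\textit{Our purpose is to compute the stationary density itself, by one formula valid for every opening angle and in the whole range $\alpha<2$.}
\end{quote}

The form of the answer comes from diffraction theory. We write the density as a Sommerfeld integral, which turns each boundary condition into a parity condition on the integrand. This is the method of Malyuzhinets \cite{Ma} for a wedge with impedance faces, and it does not depend on convexity. The resulting difference equations are of the same kind as those used in \cite{BEFHR}.

The method only produces a candidate, whose sign is not apparent and which is singular at the vertex when $\alpha>0$. Deciding whether a signed solution of the basic adjoint relationship is the stationary distribution is a known difficulty, see \cite{DD,LZ}. We settle it for our candidate by means of an estimate of the resolvent at the vertex.

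\subsection{Main results}
Let $\Ss$ be the double sine function with periods $2\beta$ and $2\pi$. It is the meromorphic function given for $0<\Re w<2\beta+2\pi$ by
\begin{equation}\label{eq:S}
\log\Ss(w)=\int_0^\infty\left(\frac{\sinh((w-\beta-\pi)v)}{2\sinh(\beta v)\sinh(\pi v)}-\frac{w-\beta-\pi}{2\pi\beta v}\right)\frac{\dd v}{v}.
\end{equation}
Given an angle $\theta$, set $A\egaldef2\delta-\theta$, $B\egaldef2\eps+\theta$, and
\begin{align}
F(w)&\egaldef\frac{\sin\frac{w-\theta}{2}}{\Ss(A+w)\,\Ss(A+2\beta-w)\,\Ss(B+w)\,\Ss(B-w)},\label{eq:F}\\
\kappa&\egaldef\frac{\Ss(2\delta)\,\Ss(2\eps)\,\Ss(2\delta-2\theta)\,\Ss(2\eps+2\theta-2\beta)}{2\sin(\delta+\eps-\beta)}.\label{eq:kappa}
\end{align}
Let $\Con$ be the union of the polygonal path
\[
-\pi+i\infty\ \to\ -\pi+i\ \to\ \pi+i\ \to\ \pi+i\infty
\]
and of its image under $\phi\mapsto-\phi$.

\begin{thm}\label{thm:main}
Let $\beta\in(0,2\pi)$ and $\delta,\eps\in(0,\pi)$ satisfy $\alpha<2$, and let $\mu\in\Rr^2$.
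\begin{enumerate}[label={\rm(\roman*)}]
\item A stationary distribution exists if and only if $\mu\neq0$ and $\mu=-|\mu|e^{i\theta}$ with
\begin{equation}\label{eq:stab}
\beta-\eps<\theta<\delta.
\end{equation}
It is then unique.
\item Under \eqref{eq:stab}, its density with respect to Lebesgue measure at the point $re^{it}$ is $|\mu|^2p(|\mu|r,t)$, where
\begin{equation}\label{eq:p}
p(r,t)=\frac{\kappa}{2\pi i}\int_{\Con}e^{r(\cos\phi-\cos(t-\theta))}F(t+\phi)\,\dd\phi .
\end{equation}
At $\alpha=1$, where $\kappa$ has a pole and the integral vanishes, the right-hand side is extended by continuity.
\item The function $p$ is jointly real-analytic in $r>0$, $t$ and $(\beta,\delta,\eps,\theta)$, on the whole domain defined by $\alpha<2$ and \eqref{eq:stab}. Uniformly in $t\in[0,\beta]$,
\begin{equation}\label{eq:vertex}
p(r,t)\sim\frac{2^\alpha\kappa}{\Gamma(1-\alpha)}\,r^{-\alpha}\sin(\delta-\alpha t)\qquad(r\to0),
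\end{equation}
where the constant, extended by continuity at $\alpha=1$, is positive.
\end{enumerate}
\end{thm}

Part (iii) answers the question of \cite{FFR} at the level of the density: no transition occurs at $\beta=\pi$, and none occurs at the semimartingale threshold $\alpha=1$ either. In the quadrant, the criterion (i) goes back to Hobson and Rogers \cite{HR}. The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:model}: the process, a criterion for a signed function to be the stationary density (Proposition~\ref{prop:verif}), and the necessity of \eqref{eq:stab}.
\item Section~\ref{sec:somm}: study of the integral \eqref{eq:p} and proof of Theorem~\ref{thm:main}.
\item Section~\ref{sec:laplace}: closed forms for the Laplace transforms (Theorem~\ref{thm:laplace}) and their algebraic nature (Theorem~\ref{thm:class}).
\item Section~\ref{sec:examples}: behavior at infinity in the non-convex case, and two examples.
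\item Appendix~\ref{app}: the estimate of the resolvent.
\end{itemize}

\section{Reflected Brownian motion in a wedge of arbitrary angle}\label{sec:model}

\subsection{Definition of the process}
Write $\Gen\egaldef\frac12\Delta+\mu\cdot\nabla$ and $W^*\egaldef W\setminus\{0\}$. A \emph{test function} is a function $f\in C_b^2(W)$ which is constant near the vertex and satisfies $R_j\cdot\nabla f\geq0$ on side $j$, for $j=1,2$. The reflected Brownian motion $Z$ is a continuous process in $W$ which spends zero Lebesgue time at the vertex, and such that
\[
f(Z_s)-\int_0^s\Gen f(Z_v)\,\dd v
\]
is a submartingale for every test function $f$.

We assume $\alpha<2$ throughout, and use the following known facts \cite{VW,LLR}. For each starting point, $Z$ exists and is unique in law. It is a strong Markov process, and its semigroup preserves bounded continuous functions. Away from the vertex it is locally the classical process of \cite{SV}: a Brownian motion with drift in the interior, and an obliquely reflected Brownian motion in a half-plane near a point of a side. By Brownian scaling, we may take $|\mu|=1$ when $\mu\ne0$.

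We say that $f$ satisfies the \emph{oblique condition} if $R_j\cdot\nabla f=0$ on side $j$, vertex excluded, for $j=1,2$. The basic example, from \cite{VW}, is the harmonic function
\[
\Phi\egaldef r^\alpha\sin(\delta-\alpha t).
\]
It is positive on $W^*$ because $\delta-\alpha\beta=\pi-\eps$, and
\begin{equation}\label{eq:gradPhi}
e^{i\gamma}\cdot\nabla\Phi=\alpha r^{\alpha-1}\sin\bigl(\delta-\gamma-(\alpha-1)t\bigr),\qquad\gamma\in\Rr.
\end{equation}
Put $\Psi\egaldef\Phi^{1/\alpha}$ if $\alpha\neq0$, and $\Psi\egaldef re^{-t\cot\delta}$ if $\alpha=0$. Then $\Psi$ is smooth and positive on $W^*$, is homogeneous of degree one, and satisfies the oblique condition. We also fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{rem}\label{rem:dico}
The model of \cite{FFR} lives in the three-quarter plane, with variances $\sigma_1,\sigma_2$, covariance $\rho$, drift $(\mu_1,\mu_2)$ and reflection vectors $(r_1,1)$, $(1,r_2)$. It is the image of ours under the linear map
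\[
re^{it}\mapsto\bigl(\sqrt{\sigma_1}\,r\sin(\beta-t),\ \sqrt{\sigma_2}\,r\sin t\bigr),\qquad \cos\beta=-\frac{\rho}{\sqrt{\sigma_1\sigma_2}},\quad\beta\in(\pi,2\pi).
\]
The inequalities $\mu_1,\mu_2<0$ mean that $\theta$ can be taken in $(\beta-\pi,\pi)$. Moreover,
\[
\mu_1-r_1\mu_2=|\mu|\sqrt{\sigma_1}\,\frac{\sin\beta\,\sin(\theta-\delta)}{\sin\delta},
\]
and symmetrically for $\mu_2-r_2\mu_1$. Hence \eqref{eq:stab} is exactly the pair of conditions (2.3)--(2.4) of \cite{FFR}.
\end{rem}

\subsection{The resolvent}
Let $U$ be the Markov kernel $Ug(z)\egaldef\mathbb E_z\int_0^\infty e^{-s}g(Z_s)\,\dd s$.

\begin{lem}\label{lem:sign}
A finite signed measure $m$ with $mU=m$ is either nonnegative or nonpositive. There is at most one such measure of mass one. If it exists, it is the unique stationary distribution of $Z$, and it charges every nonempty open subset of $W$.
\end{lem}

\begin{proof}
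Let $O\subset W$ have positive Lebesgue measure. Then $U(z,O)>0$ for interior points $z$, because Brownian motion with drift killed on $\partial W$ has a positive transition density. The same holds for all $z\in W$, since $Z$ reaches the interior from any point. So every nonzero invariant positive measure dominates Lebesgue measure on $W$.

If $mU=m$, then $m^+\leq m^+U$. Both sides have the same mass, so $m^+$ is invariant, and so is $m^-$. Being mutually singular, they cannot both be nonzero. Applied to a difference, this gives uniqueness. Finally, $U$ commutes with the semigroup $(P_s)$, so uniqueness gives $mP_s=m$. Conversely, any stationary distribution is invariant under $U$.
\end{proof}

The next result is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:res}
Let $g\in C_c^\infty(\Rr^2)$ and $f=Ug$. Then $f$ is bounded, belongs to $C(W)\cap C^2(W^*)$, and satisfies $\Gen f=f-g$ and the oblique condition. Its gradient is bounded on $\{r\geq1\}$, and
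\begin{equation}\label{eq:small}
|f-f(0)|+r|\nabla f|=o(r^\alpha)\qquad(r\to0).
\end{equation}
\end{prop}

\subsection{Basic adjoint relationship}
In the following criterion no sign is assumed, and only functions vanishing near the vertex have to be tested.

\begin{prop}\label{prop:verif}
Let $p$ be a real integrable function on $W$, with $\int_Wp=1$ and $p=O(r^{-\alpha})$ as $r\to0$. Assume that $\int_Wp\,\Gen f=0$ for every $C^2$ function $f$ with compact support in $W^*$ which satisfies the oblique condition. Then $p$ is the density of the unique stationary distribution of $Z$.
\end{prop}

\begin{proof}
Take $f=Ug$ as in Proposition~\ref{prop:res}. Put $f_0=f-f(0)$ and $\zeta=\chi(\Psi/\eta)-\chi(\Psi/N)$, with $\eta$ small and $N$ large. The hypothesis applies to $\zeta f_0$ and gives
\[
\int_Wp\,\zeta\,(f-g)=-\int_Wp\,(f_0\,\Gen\zeta+\nabla\zeta\cdot\nabla f).
\]
The right-hand integrand is supported in two regions. The region $\{N\leq\Psi\leq2N\}$ contributes $O(1/N)$. The region $\{\eta\leq\Psi\leq2\eta\}$ has area $O(\eta^2)$, and by \eqref{eq:small} the integrand is $O(\eta^{-\alpha})\,o(\eta^{\alpha-2})$ there, so it contributes $o(1)$. Letting $\eta\to0$ and $N\to\infty$, we get $\int p\,Ug=\int p\,g$ for all $g\in C_c^\infty(\Rr^2)$. Now apply Lemma~\ref{lem:sign}.
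\end{proof}

\subsection{Necessity of the condition on the drift}

\begin{prop}\label{prop:nec}
If $Z$ has a stationary distribution $\Pi$, then $\mu\neq0$ and \eqref{eq:stab} holds for some determination $\theta$ of $\arg(-\mu)$.
\end{prop}

\begin{proof}
We use the following nonnegative functions $h$.
\begin{itemize}
\item If $\alpha\leq1$, the interval $I=[\delta,\beta-\eps+\pi]$ is nonempty. For $\gamma\in I$, let $h=r\sin(\gamma-t)$ where $\gamma-\pi<t<\gamma$, and $h=0$ elsewhere in $W$. If $h>0$ on the first side, then $\gamma<\pi$ and $R_1\cdot\nabla h=\sin(\gamma-\delta)\geq0$. If $h>0$ on the second side, then $\gamma>\beta$ and $R_2\cdot\nabla h=\sin(\gamma-\beta+\eps)\geq0$.
\item If $1<\alpha<2$, let $h=\Phi$.
\end{itemize}
In both cases $|\nabla h|^2=o(h)$ as $h\to\infty$. We claim that $\Gen h\geq0$ cannot hold throughout $\{h>0\}$. Define $k_N$ by $k_N(0)=0$ and $k_N'(x)=\chi(x)-\chi(x/N)$. Then $k_N(h)$ is a test function, so $\int\Gen k_N(h)\,\dd\Pi\leq0$ by stationarity. If $\Gen h\geq0$ on $\{h>0\}$, this yields
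\[
\int\chi'(h)|\nabla h|^2\,\dd\Pi\leq\frac1N\sup_W\bigl(\chi'(h/N)|\nabla h|^2\bigr)\xrightarrow[N\to\infty]{}0.
\]
This is impossible, since $\Pi$ charges every open set.

If $\alpha\leq1$, then $\Gen h=-|\mu|\sin(\gamma-\theta)$ on $\{h>0\}$. So $\mu\ne0$ and $\sin(\gamma-\theta)>0$ for all $\gamma\in I$. Hence $I\subset(\theta,\theta+\pi)$ for some determination of $\theta$, which is \eqref{eq:stab}.

If $1<\alpha<2$ and the conclusion fails, then $\mu=-|\mu|e^{i\theta}$ with $|\mu|\geq0$ and $\delta\leq\theta\leq\beta-\eps+2\pi$. By \eqref{eq:gradPhi},
\[
\Gen\Phi=|\mu|\,\alpha r^{\alpha-1}\sin\bigl(\theta-\delta+(\alpha-1)t\bigr).
\]
The argument of the sine lies in $[0,\pi]$ for all $t\in[0,\beta]$, contradicting the claim.
\end{proof}

\section{The Sommerfeld integral}\label{sec:somm}

From now on, except in the appendix, $\mu=-e^{i\theta}$ and \eqref{eq:stab} holds. We check that \eqref{eq:p} satisfies the hypotheses of Proposition~\ref{prop:verif}. Note that
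\begin{equation}\label{eq:range}
|t-\theta|<\pi\quad\text{for }t\in[0,\beta],\qquad 0<\delta+\eps-\beta<\min(2\pi,\pi+\beta).
\end{equation}

\subsection{The double sine function}
Write $\sbe(w)\egaldef2\sin\frac{\pi w}{2\beta}$ and $\Ss(c\pm w)\egaldef\Ss(c+w)\Ss(c-w)$. The following properties are classical. They can be found in \cite[Sec.~III.A]{Ru}, where $\Ss(w)$ is the hyperbolic gamma function $G(2\beta,2\pi;i(\beta+\pi-w))$. First,
\begin{equation}\label{eq:Sfe}
\Ss(w)=2\sin\tfrac w2\;\Ss(w+2\beta)=\sbe(w)\,\Ss(w+2\pi),\qquad \Ss(w)\,\Ss(2\beta+2\pi-w)=1.
\end{equation}
The zeros of $\Ss$ are the points $-2\beta m-2\pi n$ with integers $m,n\geq0$, and its poles are the points $2\beta m+2\pi n$ with $m,n\geq1$. It is positive on $(0,2\beta+2\pi)$, and $\Ss'(0)=\sqrt{\pi/\beta}$. Finally, there is a real constant $c_\beta$ such that, as $\Im w\to\pm\infty$ with $\Re w$ bounded,
\begin{equation}\label{eq:Sas}
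\Ss(w)=\exp\left(\pm i\Bigl(\frac{(w-\beta-\pi)^2}{8\beta}+c_\beta\Bigr)\right)\bigl(1+O(e^{-|\Im w|/2})\bigr).
\end{equation}

By \eqref{eq:stab} and \eqref{eq:range}, the four arguments of $\Ss$ in \eqref{eq:kappa} lie in $(0,2\beta+2\pi)$. So the numerator of $\kappa$, which we call $\Lambda$, is positive. The denominator equals $2\sin((1-\alpha)\beta)$. It has the sign of $1-\alpha$ and a simple zero at $\alpha=1$.

\subsection{Functional equations}
Exchanging the two sides of the wedge amounts to the substitution
\begin{equation}\label{eq:sym}
(t,\theta,\delta,\eps)\mapsto(\beta-t,\beta-\theta,\eps,\delta).
\end{equation}
It preserves $\kappa$, replaces $(A,B)$ by $(B-\beta,A+\beta)$, and replaces $F(w)$ by $-F(\beta-w)$. It also exchanges the two even functions
\begin{equation}\label{eq:E}
E_1(w)\egaldef\frac1{\Ss(A\pm w)\,\Ss(B\pm w)},\qquad E_2(w)\egaldef\frac1{\Ss(A+\beta\pm w)\,\Ss(B-\beta\pm w)}.
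\end{equation}

\begin{lem}\label{lem:F}
The poles of $F$ are real and lie outside an open interval $(w_-,w_+)$ which contains $\theta$ and $[-\theta,2\beta-\theta]$. Moreover,
\begin{equation}\label{eq:FE}
F(w)=2\sin\tfrac{w-\theta}2\,\sin\tfrac{A-w}2\,E_1(w)=\bigl(\cos(w-\delta)-\cos(\theta-\delta)\bigr)E_1(w),
\end{equation}
and, as $\Im w\to\pm\infty$ with $\Re w$ bounded,
\begin{equation}\label{eq:Fas}
F(w)=\tfrac12e^{\pm i(\delta-\alpha w)}\bigl(1+O(e^{-|\Im w|/2})\bigr).
\end{equation}
\end{lem}

\begin{proof}
From the zeros of $\Ss$, we may take $w_-=-\min(A,B)$ and $w_+=\min(A+2\beta,B)$. Condition \eqref{eq:stab} and $\delta,\eps>0$ give $A>|\theta|$ and $B>\max(\theta,2\beta-\theta)$, whence the first assertion. Formula \eqref{eq:FE} is the first relation of \eqref{eq:Sfe} at the point $A-w$.

As $\Im w\to+\infty$, \eqref{eq:Sas} gives $\Ss(c\pm w)\sim\exp\frac{i(c-\beta-\pi)w}{2\beta}$, with the same relative error. The denominator of $F$ is $\Ss(A+\beta\pm(w-\beta))\,\Ss(B\pm w)$. Since $A+B-2\pi=2\alpha\beta$, it is equivalent to $\exp\bigl(i(\alpha-\frac12)w-i\frac{A-\pi}2\bigr)$. The numerator is equivalent to $\frac i2e^{-i(w-\theta)/2}$. This proves \eqref{eq:Fas} in the upper half-plane, and the lower one is treated in the same way.
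\end{proof}

\subsection{The adjoint problem}
Write $p=\kappa e^{-r\cos(t-\theta)}u$, that is,
\[
u(r,t)\egaldef\frac1{2\pi i}\int_\Con e^{r\cos\phi}F(t+\phi)\,\dd\phi .
\]
The kernel decays doubly exponentially along $\Con$, so the integral converges. It is real because $F(\bar w)=\overline{F(w)}$. By the definition of $\Con$, \emph{the integral of an even function along $\Con$ vanishes}. In particular, $u$ is invariant under \eqref{eq:sym}.

\begin{lem}\label{lem:analytic}
The function $p$ extends across $\alpha=1$ to a jointly real-analytic function of $(r,t,\beta,\delta,\eps,\theta)$.
\end{lem}

\begin{proof}
Let the six variables range over a small complex neighborhood of a real point. For $\phi\in\Con$, the arguments $w$ of $\Ss$ in $F(t+\phi)$ have bounded real part and satisfy $|\Im w|\geq1/2$. A bounded number of shifts by $2\pi$ brings them into a closed substrip of the domain of \eqref{eq:S}, where $|\log\Ss(w)|\leq C(1+|w|)^3$. So $F(t+\phi)$ is holomorphic in the variables and is $O(e^{C|\phi|^3})$. Hence $u$ is holomorphic.

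If $\alpha=1$, then $A+B=2\beta+2\pi$, so $E_1=1$ by \eqref{eq:Sfe}. By \eqref{eq:FE}, the odd part of $\phi\mapsto F(t+\phi)$ is then a multiple of $\sin\phi$. As $e^{r\cos\phi}\sin\phi$ has a primitive vanishing at the ends of $\Con$, we get $u=0$. The simple pole of $\kappa$ is therefore removable in $\kappa u$.
\end{proof}

\begin{prop}\label{prop:BAR}
For every $C^2$ function $f$ with compact support in $W^*$,
\begin{equation}\label{eq:BAR}
\int_Wp\,\Gen f+\int_0^\infty R_1\cdot\nabla f(r)\,\frac{p(r,0)}{2\sin\delta}\,\dd r+\int_0^\infty R_2\cdot\nabla f(re^{i\beta})\,\frac{p(r,\beta)}{2\sin\eps}\,\dd r=0.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:analytic}, we may assume $\alpha\neq1$. Let $z_1+iz_2=re^{it}$, with $t$ close to a fixed $t_0$. Since the poles of $F$ are real, we can translate the contour horizontally and write
\[
u=\frac1{2\pi i}\int_{t_0+\Con}e^{z_1\cos w+z_2\sin w}F(w)\,\dd w.
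\]
Hence $\Delta u=u$, and $p=\kappa e^{\mu\cdot z}u$ satisfies $\frac12\Delta p-\mu\cdot\nabla p=0$. Taking $t_0=0$, we find on the first side
\begin{multline*}
\sin\delta\,\partial_2u-\cos\delta\,\partial_1u+\cos(\theta-\delta)\,u\\
=-\frac1{2\pi i}\int_\Con e^{z_1\cos w}\bigl(\cos(w+\delta)-\cos(\theta-\delta)\bigr)F(w)\,\dd w .
\end{multline*}
By \eqref{eq:FE} the integrand is even, so this expression vanishes. In terms of $p$,
\[
\partial_2p+2\sin\theta\;p=\cot\delta\;\partial_1p\qquad\text{on the first side.}
\]
In Green's formula for $\int_Wp\,\Gen f$, the interior term is zero and the first side contributes
\[
-\frac12\int_0^\infty\bigl(p\,\partial_2f-f\,(\partial_2p+2\sin\theta\;p)\bigr)\dd z_1=-\frac12\int_0^\infty p\,(\partial_2f+\cot\delta\;\partial_1f)\,\dd z_1,
\]
after an integration by parts. This is the opposite of the second term of \eqref{eq:BAR}. The second side follows from \eqref{eq:sym}.
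\end{proof}

\subsection{Behavior at the vertex and integrability}
For $t\in[0,\beta]$, define
\begin{equation}\label{eq:V}
V_t(x)\egaldef\frac{F(t+\phi)-F(t-\phi)}{\sin\phi},\qquad x=\cos\phi,\quad|\Re\phi|<\pi .
\end{equation}
The right-hand side is even in $\phi$, so $V_t$ is well defined. It is holomorphic outside $(-\infty,x_t]$, where
\[
x_t\egaldef\cos\min(\pi,\,t-w_-,\,w_+-t).
\]
The two points $t\pm(t-\theta)$ are $2t-\theta$ and $\theta$, and they lie in $(w_-,w_+)$ by Lemma~\ref{lem:F}. With \eqref{eq:range} and compactness, this gives $c_0>0$ such that
\begin{equation}\label{eq:gap}
x_t\leq\cos(t-\theta)-2c_0\qquad\text{for all }t\in[0,\beta].
\end{equation}

\begin{prop}\label{prop:est}
The equivalent \eqref{eq:vertex} holds, and $p=O(e^{-c_0r})$ for $r\geq1$. For $x>x_t$,
\begin{equation}\label{eq:lap}
\int_0^\infty e^{-xr}u(r,t)\,r\,\dd r=-V_t'(x),\qquad\text{and, if }\alpha<1,\quad\int_0^\infty e^{-xr}u(r,t)\,\dd r=V_t(x).
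\end{equation}
\end{prop}

\begin{proof}
As $\Im\phi\to+\infty$, we have $2x=e^{-i\phi}(1+O(|x|^{-2}))$ and $\sin\phi=ix(1+O(|x|^{-2}))$. Thus \eqref{eq:Fas} gives, uniformly in $t$ and in the cut plane,
\begin{equation}\label{eq:Vas}
V_t(x)=2^\alpha\sin(\delta-\alpha t)\,x^{\alpha-1}+O(|x|^{\alpha-3/2})\qquad(|x|\to\infty).
\end{equation}
Fold the lower half of $\Con$ onto the upper half and put $x=\cos\phi$. The image of the upper half goes clockwise around the cut, and $\dd x=-\sin\phi\,\dd\phi$. After a deformation of the contour, we obtain
\begin{equation}\label{eq:hankel}
u(r,t)=\frac1{2\pi i}\int_{\mathcal H_c}e^{rx}V_t(x)\,\dd x\qquad\text{for any }c>x_t,
\end{equation}
where $\mathcal H_c$ consists of the two half-lines $c+e^{\pm3i\pi/4}\Rr_+$, oriented upwards.

For $r\geq1$, take $c=\cos(t-\theta)-c_0$, which \eqref{eq:gap} allows. For $r\leq1$, take $c=2/r$, and use \eqref{eq:Vas} with Hankel's formula for $1/\Gamma$. We get respectively
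\begin{equation}\label{eq:ubounds}
e^{-r\cos(t-\theta)}u=O(e^{-c_0r}),\qquad u-\frac{2^\alpha\sin(\delta-\alpha t)}{\Gamma(1-\alpha)}\,r^{-\alpha}=O(r^{1/2-\alpha}).
\end{equation}
This proves the assertions on $p$ when $\alpha\neq1$.

If $\alpha=1$, let $\eps$ vary in a small complex disc around its value. The bounds \eqref{eq:ubounds} hold uniformly in the disc, with $\Re\alpha$ in the error term, because \eqref{eq:Sas} is uniform and the poles of $V_t$ stay away from the contours. Multiplied by $\kappa$, both left-hand sides in \eqref{eq:ubounds} are holomorphic in $\eps$ in the disc, and $\kappa$ is bounded on its boundary. By the maximum principle, these products are $O(e^{-c_0r})$ and $O(r^{-3/4})$ respectively, uniformly in the disc. This proves the assertions on $p$ for $\alpha=1$, where $\kappa/\Gamma(1-\alpha)$ takes the value $\Lambda/(2\beta)$.

Finally, choose $x_t<c<x$ in \eqref{eq:hankel}. By Fubini's theorem, the two integrals in \eqref{eq:lap} equal
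\[
\frac1{2\pi i}\int_{\mathcal H_c}\frac{V_t(y)}{(x-y)^{k}}\,\dd y,\qquad\text{with $k=2$ and $k=1$ respectively.}
\]
By \eqref{eq:Vas}, the convergence is absolute when $\alpha<k$. Closing the contour to the right gives \eqref{eq:lap}.
\end{proof}

\subsection{The total mass}

\begin{prop}\label{prop:mass}
We have $\int_Wp=1$.
\end{prop}

\begin{proof}
The bounds obtained near $\alpha=1$ are uniform, so by dominated convergence we may assume $\alpha\ne1$. Write $F(w)=\sin\frac{w-\theta}2\,M(w)$, so that $F(\theta)=0$ and $F'(\theta)=M(\theta)/2$. Apply \eqref{eq:lap} at $\phi=t-\theta$:
\[
\frac1\kappa\int_0^\infty p(r,t)\,r\,\dd r=\frac{F'(2t-\theta)+F'(\theta)}{\sin^2(t-\theta)}-\frac{\cos(t-\theta)F(2t-\theta)}{\sin^3(t-\theta)}=H'(t),
\]
where
\[
H(t)\egaldef\frac{M(2t-\theta)-M(\theta)\cos(t-\theta)}{2\sin(t-\theta)}.
\]
The function $H$ is analytic on $[0,\beta]$, the singularity at $t=\theta$ being removable. By \eqref{eq:FE}, $M(-\theta)=2\sin\delta\,E_1(\theta)$ and $M(\theta)=2\sin(\delta-\theta)E_1(\theta)$. By \eqref{eq:Sfe}, $E_1(\theta)=2\sin(\eps+\theta-\beta)/\Lambda$. Therefore
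\[
H(0)=-E_1(\theta)\,\frac{\sin\delta-\sin(\delta-\theta)\cos\theta}{\sin\theta}=-\frac2\Lambda\cos(\delta-\theta)\sin(\eps+\theta-\beta),
\]
the case $\theta=0$ following by continuity. The symmetry \eqref{eq:sym} changes the sign of $H$, so
\[
H(\beta)=\frac2\Lambda\sin(\delta-\theta)\cos(\eps+\theta-\beta).
\]
Hence $H(\beta)-H(0)=2\sin(\delta+\eps-\beta)/\Lambda=1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:stab} is necessary by Proposition~\ref{prop:nec}. When it holds and $|\mu|=1$, Propositions~\ref{prop:BAR}, \ref{prop:est} and~\ref{prop:mass} give all the hypotheses of Proposition~\ref{prop:verif}. Together with Brownian scaling, this proves (i) and (ii). Part (iii) follows from Lemma~\ref{lem:analytic} and Proposition~\ref{prop:est}, since $\kappa$ and $\Gamma(1-\alpha)$ have the same sign.
\end{proof}

\section{The Laplace transforms}\label{sec:laplace}

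In this section $\alpha<1$. This covers every wedge with $\beta\geq\pi$, since \eqref{eq:stab} implies
\begin{equation}\label{eq:alpharange}
1-\pi/\beta<\alpha<\pi/\beta .
\end{equation}

\subsection{Closed forms}
Comparing \eqref{eq:BAR} with It\^o's formula shows that the stationary boundary measures, defined through the local times, have densities $p(r,0)/(2\sin\delta)$ and $p(r,\beta)/(2\sin\eps)$ on the open sides. For $x\leq0$, put
\[
\ell_1(x)\egaldef\int_0^\infty e^{xr}\,\frac{p(r,0)}{2\sin\delta}\,\dd r,\qquad\ell_2(x)\egaldef\int_0^\infty e^{xr}\,\frac{p(r,\beta)}{2\sin\eps}\,\dd r .
\]

\begin{thm}\label{thm:laplace}
For $x\leq0$ and $t\in[0,\beta]$,
\begin{gather*}
\ell_1(x)=\kappa E_1\bigl(\arccos(\cos\theta-x)\bigr),\qquad\ell_2(x)=\kappa E_2\bigl(\arccos(\cos(\beta-\theta)-x)\bigr),\\
\int_0^\infty e^{xr}p(r,t)\,\dd r=\kappa V_t\bigl(\cos(t-\theta)-x\bigr),
\end{gather*}
where $E_1,E_2$ and $V_t$ are given by \eqref{eq:E} and \eqref{eq:V}, and $\arccos$ is purely imaginary on $(1,\infty)$.

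Let $W'=\{t_0\leq t\leq t_1\}$ be a sector of $W$, and let $\xi\in\Rr^2$ satisfy $\xi\cdot z\leq0$ on $W'$. Put $y(t)=-(\xi+\mu)\cdot e^{it}$ and $\phi(t)=\arccos y(t)$. Then
\[
-\bigl(|\xi|^2+2\mu\cdot\xi\bigr)\int_{W'}e^{\xi\cdot z}p=\kappa\Bigl[F(t+\phi(t))+F(t-\phi(t))+y'(t)\,V_t(y(t))\Bigr]_{t=t_0}^{t=t_1}.
\]
\end{thm}

\begin{proof}
The transform along a ray is \eqref{eq:lap}. By \eqref{eq:FE}, $V_0(\cos\phi)=2\sin\delta\,E_1(\phi)$. This gives $\ell_1$, and $\ell_2$ follows by symmetry.

The function $Y_t(x)=F(t+\phi)+F(t-\phi)$, with $x=\cos\phi$, satisfies
\[
\partial_xY=-\partial_tV,\qquad\partial_tY=xV-(1-x^2)\,\partial_xV.
\]
Since $y''=-y$ and $y^2+y'^2=|\xi+\mu|^2$, the derivative of the bracket with respect to $t$ is $(|\xi|^2+2\mu\cdot\xi)\,V_t'(y(t))$. On the other hand, \eqref{eq:lap} gives $\int_{W'}e^{\xi\cdot z}p=-\kappa\int_{t_0}^{t_1}V_t'(y(t))\,\dd t$.
\end{proof}

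Under the map of Remark~\ref{rem:dico}, the diagonal of the three-quarter plane corresponds to a ray of $W$. Up to this change of variables and constant factors, Theorem~\ref{thm:laplace} thus gives the unknown pair $(\ell_1,\ell_2)$ of \cite[Thm.~4.4]{FFR}, as well as the functions $m$, $L_1$ and $L_2$ of that paper, with no symmetry assumption.

\begin{rem}
If $\beta>\pi$, then $\alpha>0$, and by \eqref{eq:vertex} the boundary densities are unbounded at the vertex. So the constants $\nu_1(0)$ and $\nu_2(0)$ in \cite[Prop.~3.1]{FFR} cannot be read as finite values. They do not appear in the boundary value problem of \cite{FFR}, and our proofs do not use that proposition.
\end{rem}

\subsection{Algebraic nature of the Laplace transforms}
Put
\[
a\egaldef A-\pi=2\delta-\theta-\pi,\qquad b\egaldef B-\pi=2\eps+\theta-\pi,
\]
so that $a+b=2\alpha\beta$. For a set $X\subset\Rr$, let $\mathrm C(X)$ be the condition
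\[
\alpha\beta\in X\qquad\text{or}\qquad\{a,b\}\subset X.
\]
Let $G\egaldef\beta\Zz+\pi\Zz$. Then $\mathrm C(G)$ says that the multisets $\{a,b\}$ and $\{-a,-b\}$ coincide modulo $2G$. Recall that a function is D-finite if it satisfies a linear differential equation with polynomial coefficients, and D-algebraic if it satisfies a polynomial differential equation.

For $0<\theta<\beta<\pi$, the next theorem is the classification of \cite{BEFHR}. We show that it holds for every opening angle and every stable drift.

\begin{thm}\label{thm:class}
Each of the functions $\ell_1$ and $\ell_2$ is
\begin{enumerate}[label={\rm(\roman*)}]
\item rational if and only if $\alpha\in\Zz$;
\item algebraic if and only if $\mathrm C(\beta\Zz)$ holds, or $\beta/\pi\in\mathbb Q$ and $\mathrm C(G)$ holds;
\item D-finite if and only if $\mathrm C(\beta\Zz+\pi\Zz_{\geq0})$ holds;
\item D-algebraic if and only if $\beta/\pi\in\mathbb Q$ or $\mathrm C(G)$ holds.
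\end{enumerate}
\end{thm}

\begin{proof}
The conditions are invariant under \eqref{eq:sym}, so we consider $\ell_1$ and write $E=E_1$. The branches of $\ell_1$ at $x=\cos\theta-\cos w$ are the functions $\kappa E(w+2\pi n)$, $n\in\Zz$. By \eqref{eq:Sfe},
\[
E(w+\pi)=Q(w)E(w-\pi),\qquad Q(w)\egaldef\frac{\sbe(w+a)\,\sbe(w+b)}{\sbe(w-a)\,\sbe(w-b)}.
\]
We shall use the following consequence of Liouville's theorem: a meromorphic function with real period $T$, real poles and at most exponential growth at $\pm i\infty$ is rational in $e^{2\pi iw/T}$. As $E$ is even, $\ell_1$ is therefore rational if and only if $Q=1$. Now (i) follows from the identity
\begin{equation}\label{eq:trig}
\sbe(w+a)\,\sbe(w+b)-\sbe(w-a)\,\sbe(w-b)=4\sin(\pi\alpha)\sin(\pi w/\beta).
\end{equation}

\emph{Case 1: $\beta/\pi$ is rational.} Here $\beta\Zz+\pi\Zz_{\geq0}=G$. Let $T=2\pi N$ be the least positive element of $2\pi\Zz\cap2\beta\Zz$. Then $E(w+T)=k(w)E(w)$, where
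\[
k(w)=\prod_{j=0}^{N-1}Q\bigl(w+(2j+1)\pi\bigr)
\]
is $T$-periodic and tends to $e^{\mp2\pi i\alpha N}$ at $\pm i\infty$. Its zeros and poles cancel exactly when $\mathrm C(G)$ holds. In that case $k$ is a constant equal to its inverse, so $E$ is $2T$-periodic and $\ell_1$ is algebraic. Conversely, if $\ell_1$ is D-finite, the branches $k^nE$ span a space of finite dimension, so $k$ is constant. In any case, $E'/E-(w/T)\,k'/k$ is $T$-periodic, hence rational in $e^{2\pi iw/T}$. So $E$ and $\ell_1$ are D-algebraic.

\emph{Case 2: $\beta/\pi$ is irrational and $\mathrm C(G)$ holds.} Write $E$ as a product of two factors $1/(\Ss(c+w)\Ss(c'-w))$. Take $(c,c')=(A,B)$ and $(B,A)$ if $\alpha\beta\in G$, and $(c,c')=(A,A)$ and $(B,B)$ otherwise. The number $\frac{c+c'}2-\pi$ is one of $\alpha\beta$, $a$, $b$, and it can be written uniquely as $m\beta+n\pi$ with $m,n\in\Zz$. By \eqref{eq:Sfe}, the corresponding factor is a rational function of $e^{iw/2}$ multiplied by
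\[
\prod_{j=1}^n\sbe(w+c-2\pi j)\quad\text{if }n\geq0,\qquad\prod_{j=0}^{|n|-1}\sbe(w+c+2\pi j)^{-1}\quad\text{if }n<0.
\]
Every exponential $e^{i\lambda w}$ is a D-finite function of $\cos w$. So $\ell_1$ is D-algebraic. It is D-finite if both integers $n$ are nonnegative, and algebraic if both vanish.

There is no cancellation between the two products: if $\alpha\beta\in G$ the two integers $n$ are equal, and otherwise $A-B\notin2G$. Moreover, the zeros of $\sbe$ fill infinitely many classes modulo $2\pi$. Hence, if some $n$ is negative, the branches of $\ell_1$ have poles above infinitely many points, and $\ell_1$ is not D-finite. If some $n$ is positive, they have zeros above infinitely many points, and $\ell_1$ is not algebraic.

\emph{Case 3: $\beta/\pi$ is irrational and $\mathrm C(G)$ fails.} We show that $E$ is not D-algebraic, by the classical argument of H\"older and Ostrowski (see \cite{HS} for its general form). Let $\tau$ be the shift by $2\pi$. It acts on the field $\mathbb K=\Cc(e^{i\pi w/\beta})$ and fixes only the constants. The function $y(w)=(E'/E)(w-\pi)$ satisfies $\tau y-y=h$, where $h=Q'/Q\in\mathbb K$.

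Suppose that $P(y,y',\dots,y^{(n)})=0$ for a nonzero $P\in\mathbb K[X_0,\dots,X_n]$. Choose $P$ monic, with the least possible leading monomial in the graded lexicographic order. The polynomial $(\tau P)(X_0+h,\dots,X_n+h^{(n)})$ gives another relation with the same leading term, so it equals $P$. Compare the homogeneous parts of the two highest degrees $d$ and $d-1$. We find that $P_d$ has constant coefficients and that
\[
\sum_jh^{(j)}\,\partial_jP_d=P_{d-1}-\tau P_{d-1}.
\]
Evaluating at a point of $\Cc^{n+1}$ where $\nabla P_d\neq0$, we get $\sum_{j\leq l}c_jh^{(j)}=g-\tau g$, with $g\in\mathbb K$, $c_j\in\Cc$ and $c_l\neq0$.

Sum the Laurent coefficients of order $-l-1$ of both sides over a class modulo $2\pi$. The sums are finite, and the right-hand one telescopes to zero. As the poles of $h$ are simple, $Q$ has as many zeros as poles in each class. But $\sbe(w-c)$ has one zero in the class of $w_0$ if $w_0-c\in2G$, and none otherwise. So $\mathrm C(G)$ holds, a contradiction.
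\end{proof}

\section{Behavior at infinity and examples}\label{sec:examples}

We return to the general case $\alpha<2$. By \eqref{eq:Sfe} and \eqref{eq:trig},
\[
J(w)\egaldef F(w+\pi)-F(w-\pi)=\frac{4\sin(\pi\alpha)\,\cos\frac{w-\theta}2\,\sin\frac{\pi w}\beta}{\Ss(a+w)\,\Ss(a+2\beta-w)\,\Ss(b+w)\,\Ss(b-w)}.
\]
If $t\pm\pi$ are not poles of $F$, we may replace $\Con$ by the two lines $\Re\phi=\pm\pi$. The residue theorem gives
\begin{equation}\label{eq:lines}
u(r,t)=\frac1{2\pi}\int_\Rr e^{-r\cosh v}J(t+iv)\,\dd v-\sum_{|w_0-t|<\pi}\operatorname*{Res}_{w=w_0}\bigl(e^{r\cos(w-t)}F(w)\bigr).
\end{equation}

\subsection{The non-convex case}
When $\beta\geq\pi$, only two poles can contribute.

\begin{prop}
Let $\beta\geq\pi$ and $t\in[0,\beta]$. As $r\to\infty$,
\[
p(r,t)\sim\kappa\,e^{-r\cos(t-\theta)}\times
\begin{cases}
c_1\,e^{-r\cos(t+a)}&\text{if }t<-a,\\
J(t)\,(2\pi r)^{-1/2}e^{-r}&\text{if }\max(0,-a)<t<\min(\beta,b),\\
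c_2\,e^{-r\cos(t-b)}&\text{if }t>b,
\end{cases}
\]
where
\[
c_1=\frac{\sqrt{\beta/\pi}\,\sin\delta}{\Ss(A+B)\,\Ss(B-A)\,\Ss(2A+2\beta)},\qquad c_2=\frac{\sqrt{\beta/\pi}\,\sin\eps}{\Ss(A+B)\,\Ss(A-B+2\beta)\,\Ss(2B)}.
\]
\end{prop}

\begin{proof}
Here $0<\theta<\pi\leq\beta$, so $0<A<2\pi$ and $\beta<B<\beta+2\pi$. The only possible poles of $F$ in $[-\pi,\beta+\pi]$ are thus $-A$ and $B$. The first appears in \eqref{eq:lines} when $t<-a$, and $F$ has residue $-c_1$ there. The second appears when $t>b$, with residue $-c_2$. These two cases exclude each other, because $0<\alpha<1$ by \eqref{eq:alpharange}. By Laplace's method, the first term of \eqref{eq:lines} is $(J(t)+o(1))(2\pi r)^{-1/2}e^{-r}$. In each of the three ranges of $t$, all the arguments of $\Ss$ in the relevant constant lie in $(0,2\beta+2\pi)$, so this constant is positive.
\end{proof}

\subsection{Two elementary families}
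In the following cases $F$ is entire, and \eqref{eq:lines} reduces to Bessel functions of half-integer order.
\begin{itemize}
\item If $(a,b)=(0,\beta)$, then $\alpha=1/2$ and $F(w)=\sin\frac{w-\theta}2$. We get
\[
p(r,t)=\frac{2\cos\frac\theta2\cos\frac{\beta-\theta}2}{\sin\frac\beta2}\sqrt{\frac2{\pi r}}\,\cos\frac{t-\theta}2\;e^{-2r\cos^2\frac{t-\theta}2}.
\]
This is the known family of \cite{Ha,BEFHR} and \cite[Eq.~(1.1)]{FFR}. When $\beta>\pi$, we have $0<\alpha<1$, $|a|<\beta$ and $|b-\beta|<\beta$. By Theorem~\ref{thm:class}, in a non-convex wedge with $\beta/\pi$ irrational, no other parameters give an algebraic $\ell_1$.
\item If $(a,b)=(\beta,2\beta)$, which is possible when $2\beta-\pi<\theta<\pi-\beta$, then $\alpha=3/2$ and $F(w)=4\sin\frac{w-\theta}2\cos\frac w2\cos\frac{\beta-w}2$. This example lies outside the semimartingale range. Its density is proportional to
\[
r^{-3/2}\Bigl(\cos\frac{3t-\beta-\theta}2+4r\cos\frac{t-\theta}2\,\sin\frac t2\,\sin\frac{\beta-t}2\Bigr)e^{-2r\cos^2\frac{t-\theta}2}.
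\]
\end{itemize}

\appendix
\section{Proof of Proposition~\ref{prop:res}}\label{app}

Here $\mu$ is arbitrary. The function $f=Ug$ is bounded and continuous. By the Markov property,
\begin{equation}\label{eq:mart}
f(Z_s)-\int_0^s(f-g)(Z_v)\,\dd v\quad\text{is a martingale.}
\end{equation}

\emph{Step 1: regularity away from the vertex.} In a disc interior to $W$, optional stopping identifies $f$ with the classical solution of $(1-\Gen)v=g$ having the same boundary values. So $f$ is smooth in the interior, and $\Gen f=f-g$ there.

In a small half-disc centered on the first side, $Z$ is a reflected Brownian motion in a half-plane, and this process is invariant under horizontal translations. Hence \eqref{eq:mart}, stopped on leaving a smaller half-disc, remains true when $f$ and $g$ are replaced by their mollifications $\tilde f$ and $\tilde g$ in the variable $z_1$. All the derivatives $\partial_1^k\tilde f$ are continuous up to the side. Reading $\Gen\tilde f=\tilde f-\tilde g$ as an ordinary differential equation in $z_2$, we see that $\tilde f$ is smooth up to the side.

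By It\^o's formula, the integral of $R_1\cdot\nabla\tilde f(Z)$ against the boundary local time is then a continuous martingale of finite variation, so it is zero. The local time increases immediately when $Z$ starts on the side. Therefore $R_1\cdot\nabla\tilde f=0$ on the side. The local Schauder estimates for the oblique derivative problem \cite[\S6.7]{GT} bound the $C^{2,1/2}$ norm of $\tilde f$ on a smaller half-disc by $C(\|f\|_\infty+\|g\|_{C^1})$. Removing the mollification, we find that $f$ is $C^{2,1/2}$ up to the side and satisfies the oblique condition. The second side is symmetric. The same estimates, on discs and half-discs of fixed size, bound $\nabla f$ on $\{r\geq1\}$.

Put $f_0=f-f(0)$ and $f_\eta(z)=\eta^{-\alpha}f_0(\eta z)$, for $0<\eta\leq1$. Then
\begin{equation}\label{eq:scaled}
\bigl(\tfrac12\Delta+\eta\,\mu\cdot\nabla-\eta^2\bigr)f_\eta(z)=\eta^{2-\alpha}\bigl(f(0)-g(\eta z)\bigr).
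\end{equation}
The Schauder estimates now give, with $C$ independent of $\eta$,
\begin{equation}\label{eq:schauder}
\|f_\eta\|_{C^{2,1/2}(\{1\leq r\leq2\})}\leq C\Bigl(\sup_{1/2\leq r\leq4}|f_\eta|+\eta^{2-\alpha}\Bigr).
\end{equation}
Since $\alpha<2$, it remains only to prove that $f_0=o(r^\alpha)$. For $\alpha\leq0$, this follows from the continuity of $f$. We now assume $0<\alpha<2$.

\smallskip
\emph{Step 2: $f_0=O(r^\alpha)$.} Choose $\lambda>1$ with $\lambda\alpha<\min(2,\alpha+1)$, and put $v=\Phi-\Phi^\lambda$. Since $\Phi$ is harmonic and $|\nabla\Phi|=\alpha r^{\alpha-1}$, there are $c,C>0$ such that $\Gen v\leq-cr^{\lambda\alpha-2}+Cr^{\alpha-1}$ for $r\leq1$. So $v>0$ and $\Gen v\leq-1$ on $\{0<\Psi\leq\eta_0\}$, for $\eta_0$ small.

For $K$ large, the functions $Kv\pm f_0$ vanish at the vertex, are nonnegative on $\{\Psi=\eta_0\}$, and satisfy $\Gen(Kv\pm f_0)<0$ on $\{0<\Psi\leq\eta_0\}$. They have no interior minimum. They have no minimum on an open side either: there the tangential derivative would vanish and, by Hopf's lemma, the normal derivative would not, contradicting the oblique condition. Hence $|f_0|\leq Kv\leq K\Phi$ near the vertex.

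\smallskip
\emph{Step 3: the exit time from the vertex.} Let $T_\eta$ be the hitting time of $\{\Psi=\eta\}$. We claim that $\mathbb E_0T_\eta=O(\eta^2)$. Define $k_n$ by $k_n(0)=k_n'(0)=0$ and $k_n''(x)=x^{2/\alpha-2}\chi(nx)$. Since $2/\alpha-2>-1$ and $\chi$ is nondecreasing,
\[
0\leq k_n'(x)\leq Cx^{2/\alpha-1}\chi(nx),\qquad0\leq k_n(x)\leq Cx^{2/\alpha}.
\]
Consequently, with positive constants independent of $n$,
\[
\Gen k_n(\Phi)=\tfrac12k_n''(\Phi)|\nabla\Phi|^2+k_n'(\Phi)\,\mu\cdot\nabla\Phi\geq(2c-Cr)\,\chi(n\Phi).
\]
On $\{\Psi\leq1\}$, the function $k_n(\Phi)$ agrees with a test function. For small $\eta$, optional stopping gives
\[
c\,\mathbb E_0\int_0^{s\wedge T_\eta}\chi(n\Phi(Z_v))\,\dd v\leq k_n(\eta^\alpha)\leq C\eta^2.
\]
Let $n$ and $s$ tend to infinity. As $Z$ spends no time at the vertex, the claim follows. By \eqref{eq:mart}, we deduce $\mathbb E_0f_0(Z_{T_\eta})=O(\eta^2)$, that is,
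\begin{equation}\label{eq:mean}
\mathbb E_0f_\eta(Z_{T_\eta}/\eta)=O(\eta^{2-\alpha}).
\end{equation}

\smallskip
\emph{Step 4: $f_0=o(r^\alpha)$.} By Step 2 and \eqref{eq:schauder}, every sequence $\eta\to0$ has a subsequence along which $f_\eta$ converges in $C^2_{\mathrm{loc}}(W^*)$. By \eqref{eq:scaled}, the limit $h$ is harmonic. It satisfies the oblique condition and $|h|+r|\nabla h|\leq Cr^\alpha$ on $W^*$. The quotient
\[
\frac{\partial_1h-i\partial_2h}{\partial_1\Phi-i\partial_2\Phi}
\]
is thus holomorphic and bounded in the wedge. It is real on side $j$, where both gradients are orthogonal to $R_j$. In the variable $\log z$, repeated Schwarz reflection extends it to a bounded entire function, so it is a real constant $c$. As $h$ and $\Phi$ both tend to $0$ at the vertex, $h=c\,\Phi$.

Along the subsequence, $f_\eta$ therefore tends to $c$ uniformly on the compact curve $\{\Psi=1\}$, which contains $Z_{T_\eta}/\eta$. By \eqref{eq:mean}, $c=0$. So $f_\eta\to0$ locally uniformly on $W^*$ as $\eta\to0$, which means that $f_0=o(r^\alpha)$. \qed

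\end{document}
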